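\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\strip}{\mathscr{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Simple CLEs on quantum disks]{Simple Conformal Loop Ensembles on Quantum Disks:\\ a Short Proof}
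\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller, Sheffield and Werner proved that exploring a $\CLE_\kappa$, $\kappa\in(8/3,4)$, on an independent $\sqrt\kappa$-quantum disk produces an explicit growth-fragmentation tree, with ratio $-\cos(4\pi/\kappa)$ between upward and downward jumps, and that the loops surround conditionally independent quantum disks. We give a shorter proof, which uses only part of the same background. The main point is that one Cameron--Martin shift turns an explored quantum half-plane into an explored quantum disk. The ratio of the jump intensities is then forced by conservation of total probability, and target invariance identifies the surfaces that are cut off.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Throughout the paper,
\[ \kappa\in(8/3,4),\qquad \gamma=\sqrt\kappa,\qquad \kappa'=16/\kappa,\qquad \alpha=4/\kappa\in(1,3/2). \]
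We begin with the three objects that appear in the statement.

\subsubsection{CLE explorations}
A non-nested $\CLE_\kappa$ can be discovered by totally asymmetric $\SLE_\kappa(\kappa-6)$ processes \cite{She,SW,MSW17}. Such a process runs from a boundary point, the root, to another one, the target. It consists of a non-simple curve in the CLE carpet, called the \emph{trunk} or conformal percolation interface, together with the loops that the trunk meets. These all lie on its right. We reveal a whole loop as soon as the trunk touches it.

The unexplored domain adjacent to the target loses \emph{pieces}, one at a time. A piece is the inside of a loop (type $+$), or a domain that the trunk cuts off to its left (type $l$) or to its right (type $r$). We root it at the position of the tip when it is removed. Explorations with different targets agree until the targets are separated. Aiming at all boundary points, and starting again in each domain that is cut off, gives the \emph{exploration tree}.

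\subsubsection{Quantum disks}
Let $P_y$ be the law of the $\gamma$-quantum disk of boundary length $y$, rooted at a point sampled from its boundary length measure. Draw an independent exploration tree from this root. We parameterize its branches by the quantum natural time of the trunk, and we label each point of the tree by the quantum boundary length of the unexplored domain. The label jumps up when a loop is found. At a branch point it is shared between two descendants.

\subsubsection{Stable processes and fragmentation trees}
Let $a_->0$ and
\begin{equation}\label{ratio}
a_+=-a_-\cos(\pi\alpha).
\end{equation}
Let $Z$ be the strictly $\alpha$-stable process, started from $y>0$, whose jumps of size $\pm u$ have intensity $a_\pm u^{-\alpha-1}du$. Set
\[ N_t=(y/Z_t)^{\alpha+1}\,\one\Big\{\inf_{[0,t]}Z>0,\ Z_s>Z_{s-}/2\text{ for all }s\le t\Big\}. \]
The process $Y$, with lifetime $\zeta$, is defined by
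\begin{equation}\label{defY}
\E[\Phi(Y_s,s\le t);\,t<\zeta]=\E[\Phi(Z_s,s\le t)\,N_t].
\end{equation}
As we check in Section~\ref{S.end}, $Y$ lives until it reaches $0$, and it jumps from $y$ to $y+u$ and to $y-u$ at the respective rates
\begin{equation}\label{rates}
\frac{a_+\,y^{\alpha+1}}{u^{\alpha+1}(y+u)^{\alpha+1}}
\qquad\text{and}\qquad
\frac{a_-\,y^{\alpha+1}}{u^{\alpha+1}(y-u)^{\alpha+1}}\,\one_{u<y/2}.
\end{equation}
So it is the process $Y$ of \cite[Section 1.1.3]{MSW22}. At each negative jump of $Y$, attach an independent copy of $Y$ started from the size of the jump, and iterate. This defines a labeled tree $\CT$, which is one of the growth-fragmentations of \cite{BBCK}.

\subsection{Results}
We give a new proof of the main theorem of Miller, Sheffield and Werner \cite[Theorem 1.1]{MSW22}. The constant $a_-$ below depends only on $\kappa$ and on the unit of quantum time.

\begin{theorem}[The exploration tree]\label{thm1}
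The labeled exploration tree of a $\CLE_\kappa$ on an independent quantum disk has the law of $\CT$, with $a_+/a_-=-\cos(4\pi/\kappa)$. Given this tree, the surfaces inside the loops are independent quantum disks, whose boundary lengths are the positive jumps.
\end{theorem}

On the way we obtain its versions for one branch and for the half-plane \cite[Theorems 1.2 and 1.4]{MSW22}.

\begin{theorem}[The locally largest branch]\label{thm2}
Along the branch that always enters the domain with the longer boundary, the label has the law of $Y$. Given this process, the pieces removed along the branch are independent rooted quantum disks, whose boundary lengths are the sizes of the jumps.
\end{theorem}

\begin{theorem}[The half-plane]\label{thm3}
When a quantum half-plane is explored from its root to infinity, the pieces of types $j\in\{l,r,+\}$ form independent Poisson point processes with intensities $a_j\,dt\int_0^\infty P_u\,u^{-\alpha-1}du$, where $a_l=a_r=a_-/2$ and $a_+$ is given by \eqref{ratio}.
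\end{theorem}

We do not revisit the further results of \cite{MSW22} on the carpet measure and on side-swapping explorations.

\subsection{Remarks on the proof and on earlier work}
As in \cite{MSW22}, the first step is that the exploration of a half-plane is stationary. Its pieces therefore form Poisson point processes, with three unknown intensities and three unknown laws. The two proofs differ in what comes next.

\begin{enumerate}
\item \emph{Passing to the disk.} In \cite{MSW22}, following \cite{GM}, one runs a second exploration, conditions it on a rare event and takes a limit. Here we use that the disk is obtained from the half-plane by reversing a drift. This can be done in any conformal coordinate near infinity (Lemma~\ref{closing}). So the same operation turns both the whole surface and its unexplored part into disks.

\item \emph{The intensities.} In \cite{MSW22}, the ladder heights of stable processes are matched with the Bessel dimensions of the wedges cut out by $\SLE_{\kappa'}(\rho_1;\rho_2)$, and $a_l=a_r$ is proved separately. Here both relations come from one equation, which says that the law of the disk exploration has mass one. Solving it takes a beta integral.

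\item \emph{The laws of the pieces.} In \cite{MSW22}, these come from a finite-volume welding lemma, which rests on a limit theorem for beads conditioned on their side lengths. We need neither, and we do not use the later welding theorem of \cite{AHS}. A domain that is cut off is the unexplored domain for another target, so it is a disk by (1). For loops, we exhibit surfaces that all have \emph{exactly} the unknown law and that converge to a quantum disk.
\end{enumerate}

Three constructions are taken from \cite{MSW22}: placing the half-plane in a wider wedge (Proposition 3.1 there), cutting a disk by an SLE between two nearby points (Lemma A.1), and changing the target along a fine time grid (Section 5.3). We prove what we need about them, and no result of \cite{MSW22} is assumed. Changing an insertion by a Gaussian reweighting is a technique of Ang, Holden and Sun \cite{AHS2}. It usually biases the law of the curve. In their language, there is no bias here because the insertions $4/\gamma$ and $\gamma$ have the same conformal weight. Finally, (2) is a continuum analog of the use of Tutte's equation and of $h$-transforms in the peeling of planar maps \cite{Budd,BBCK}.

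\section{Background}

This section states the results that we use. All of them are also inputs of \cite{MSW22}, and are recalled in Section 2 of that paper.

\subsection{Half-planes, disks and wedges}\label{S.surfaces}
We refer to \cite[Section 4]{DMS}. A quantum surface is a domain with a field $h$, modulo the coordinate changes $h\mapsto h\circ\psi+Q\log|\psi'|$, where $Q=2/\gamma+\gamma/2$. Adding $(2/\gamma)\log u$ to $h$ multiplies lengths by $u$. The \emph{shape} of a rooted surface is its rescaling to boundary length $1$.

On the strip $\strip=\R\times(0,\pi)$, with root $-\infty$ and target $+\infty$, consider fields
\[ h(z)=X_{\re z}+h^\dagger(z) \]
modulo horizontal translation. Here $h^\dagger$ is a free boundary GFF minus its averages on vertical segments, and $X$ is independent of $h^\dagger$. Let $b=Q-\gamma>0$.
\begin{itemize}
\item Under the law $\p$ of the \emph{quantum half-plane}, $X$ is a Brownian motion with variance $2$ and drift $b$, coming from $-\infty$.
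\item The infinite measure $M$ on \emph{two-pointed quantum disks} gives mass $e^{-bx}$ to the event that $X$ reaches $x$. Conditionally on this event, $X$ is as in the half-plane until it reaches $x$, and then it has drift $-b$.
\end{itemize}
These are the Bessel definitions of \cite{DMS} on a logarithmic scale. Let $P_{l,r}$ be the law $P_{l+r}$, with a target placed so that the left and right boundary arcs have lengths $l$ and $r$. By \cite[Proposition A.8]{DMS} and scaling, there is a constant $C$ such that
\begin{equation}\label{disint}
M=C\iint p(l,r)\,P_{l,r}\,dl\,dr,\qquad p(l,r):=(l+r)^{-\alpha-1}\one_{l>0,\,r>0}.
\end{equation}

Quantum wedges are scale-invariant surfaces indexed by a weight $W>0$. The half-plane has weight $2$. For $W<\kappa/2$, a wedge is a Poissonian chain of \emph{beads}. Each bead has two corners, a left side and a right side. For $W=\kappa-2$, the intensity measure of the beads is $M$.

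\subsection{SLE on quantum wedges}

\begin{theo}[{\cite[Theorems 1.2 and 1.4]{DMS}}]\label{A}
Let $W_1,W_2>0$. An independent $\SLE_\kappa(W_1-2;W_2-2)$ cuts a wedge of weight $W_1+W_2$ into independent wedges of weights $W_1$ (on the left) and $W_2$ (on the right), whose boundary lengths agree along the curve. In a chain of beads, one draws an independent curve in each bead.
\end{theo}

\begin{theo}[{\cite[Theorem 1.18 and Corollary 1.19]{DMS}}]\label{B}
Draw an independent $\SLE_{\kappa'}$, parameterized by quantum time, on a wedge of weight $3\kappa/2-2$. The changes in the left and right boundary lengths are independent $\alpha$-stable processes without positive jumps. At time $t$, the complementary component adjacent to the target, rooted at the tip, is a wedge of the same weight. It is independent of the curve-decorated surface $\CK_t$ formed by its complement.
\end{theo}

Up to a constant, quantum time is thus the limit as $\eps\to0$ of $\eps^\alpha$ times the number of domains cut off to the left with boundary length in $[\eps,2\eps]$. This also defines it for a trunk. Lengths and quantum time are determined by the field in any neighborhood of the curves. When lengths are multiplied by $u$, time is multiplied by $u^\alpha$.

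\subsection{Loops and trunk}
We use the conformal Markov property and the target invariance of the exploration, as well as the following description of it, which does not involve LQG. The $\SLE_\kappa(\rho)$ curves below are reversible \cite{IG2}, so their direction does not matter.

\begin{theo}[{\cite[Theorem 7.4 and Sections 7--9]{MSW17}}]\label{C}
The trunk $\eta'$ is an $\SLE_{\kappa'}(0;\kappa'-6)$. Let $\sigma$ be a stopping time for $\eta'$, which may use independent randomness. Given $\eta'[0,\sigma]$, the loops discovered so far are sampled independently in the different complementary components, from conformally invariant laws.

In the component $U$ adjacent to the target, the law is as follows. Let $o$ be the last point of the right boundary arc visited by $\eta'[0,\sigma]$. Draw an $\SLE_\kappa(0;3\kappa/2-6)$ curve $F$ in $U$ from $\eta'(\sigma)$ to $o$. The unexplored domain is the component to the left of $F$. The components to its right are called \emph{pockets}. The left side of a pocket is an arc of a loop, and this loop is closed by an independent $\SLE_\kappa(0;-\kappa/2)$ between the corners of the pocket. The other loops are obtained by alternating these two operations between the closing curves and the trunk.
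\end{theo}

In particular, the trunk hits both boundary arcs arbitrarily close to its target, and it almost surely misses any given boundary point other than its endpoints.

\section{CLE explorations of quantum half-planes}

\subsection{Stationarity}
For an exploration with a fixed target, let $D_t$ be the unexplored domain at quantum time $t$. Let $S_t$ be the corresponding quantum surface, marked by the tip and the target. Let $L_t$ be the length of the new part of its left boundary, minus the length swallowed from the original left boundary. Define $R_t$ in the same way on the right, and put $\xi=(L,R)$.

The \emph{record} up to time $t$ consists of the new and swallowed lengths at times $s\le t$, and of the pieces removed so far, viewed as rooted quantum surfaces with their times and types. It generates a filtration $(\CG_t)$, which we make right-continuous.

\begin{proposition}\label{stat}
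Explore a quantum half-plane, and let $\tau$ be a finite stopping time. Then $S_\tau$, with the rest of the exploration, is independent of $\CG_\tau$ and has the law of the original explored half-plane.
\end{proposition}

\begin{proof}
We first construct the explored half-plane in a convenient way. With no field, explore $(\h,0,\infty)$ until the trunk has capacity $1$. Let $U_0$, $o$ and $F_0$ be as in Theorem~\ref{C}, and let $D_0$ be the unexplored domain. Now continue the exploration in $D_0$ with target $o$, and call $\eta'$ the new part of the trunk. An $\SLE_{\kappa'}(\kappa'-6)$ aimed at its force point is an ordinary $\SLE_{\kappa'}$ \cite{SchW}. So, given the old trunk, $\eta'$ is an $\SLE_{\kappa'}$ in $U_0$. Theorem~\ref{C} still applies along $\eta'$, with the same point $o$. Indeed, each initial segment is shared with the branches aimed at the rational points $x>o$ that are close enough to $o$.

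Put an independent wedge of weight $3\kappa/2-2$ on $(U_0,\eta'(0),o)$. Let $U_t$, $F_t$ and $D_t$ be the objects of Theorem~\ref{C} when $\eta'$ has run for quantum time $t$. Given the field, this is a stopping time for the trunk. By Theorem~\ref{B}, $U_t$ is a wedge of weight $3\kappa/2-2$, independent of $\CK_t$. By Theorem~\ref{A}, $F_t$ cuts it into a half-plane $S_t$ and a wedge $\CV_t$ of weight $3\kappa/2-4$, whose beads are the pockets. Moreover, $S_t$, $\CV_t$ and $\CK_t$ are independent.

The case $t=0$ shows that we are exploring a quantum half-plane $S_0$. Its left pieces are the domains cut off to the left by $\eta'$ in $U_0$, so the two notions of quantum time agree. The record up to time $t$ can be read from $\CK_t$, $\CV_t$ and the loops in their components. (The right boundaries $F_s$, $s\le t$, consist of arcs of these loops, up to sets of zero length.) By Theorem~\ref{C}, the conditional law of these loops does not involve $S_t$. Hence $S_t$ is independent of the record.

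To pass to $\tau$, approximate it from above by discrete stopping times. The Loewner maps of $D_t$ converge as $t\downarrow\tau$, and so do the fields of $S_t$. Finally, the conformal Markov property, applied conditionally on the field, shows that the rest of the exploration is an independent exploration of $S_\tau$.
\end{proof}

\begin{lemma}\label{levy}
The process $\xi$ is a strictly $\alpha$-stable L\'evy process. The lengths swallowed by time $t$ are $-\inf_{[0,t]}L$ and $-\inf_{[0,t]}R$. A piece of length $u$ and type $l$, $r$ or $+$ causes the jump $(-u,0)$, $(0,-u)$ or $(0,u)$ respectively, and there are no other jumps.

There are constants $a_j\in(0,\infty)$ and laws $\mu_j$ on shapes such that the pieces of the three types form independent Poisson point processes, with intensities $a_j\,dt\,u^{-\alpha-1}du\,d\mu_j$. In particular, given $\xi$, the shapes are independent with laws $\mu_j$.
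\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{stat} and scaling. We use the c\`adl\`ag version of $\xi$. It gives the true lengths at any finite stopping time $\tau$. Indeed, it does so at $\tau+s$ for almost every $s$, and by Proposition~\ref{stat} the true increment over $[\tau,\tau+s]$ tends to $0$ in probability as $s\to0$.

Next, $-R_t$ is at most the length swallowed on the right. Equality holds when that length first exceeds a given value, since the tip is then on the original boundary. The same is true for $L$, and the second claim follows. Apply it from rational times $s\uparrow\tau$. Since $\xi$ has left limits, the length swallowed from $\partial D_s$ during $(s,\tau)$ tends to $0$. The boundary created during $(s,\tau)$ shrinks to a point. So $\xi_{\tau-}$ gives the true lengths just before $\tau$. Countably many stopping times exhaust the jumps and the pieces, and this proves the third claim.

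By Proposition~\ref{stat}, the point process of pieces has stationary independent increments, so it is Poisson. By scaling, the rate of pieces of a given type, with shape in a given set and length above $u$, is proportional to $u^{-\alpha}$. This is the stated product form. The last claim holds because $\xi$ is the compensated sum of its jumps.
\end{proof}

From now on $a_l,a_r,a_+$ denote these constants, and $a_-:=a_l+a_r$. The relation \eqref{ratio} remains to be proved.

\subsection{Loops surround quantum disks}

\begin{lemma}\label{loops}
We have $\mu_+=P_1$.
\end{lemma}

\begin{proof}
Let $M'$ be the intensity of the beads of a wedge of weight $3\kappa/2-4$. In a bead $B$ with side lengths $(\ell_1,\ell_2)$, draw an independent $\SLE_\kappa(0;-\kappa/2)$ from the first corner to the second. Let $O(B)$ be the shape of the component on its left, rooted at the second corner.

\smallskip\noindent
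\emph{Step 1: for $M'$-almost every $(\ell_1,\ell_2)$, the conditional law of $O(B)$ is $\mu_+$.}
In the construction of Proposition~\ref{stat}, consider the pockets at time $1$ whose loop was discovered during $(0,1]$. Let $m$ be the mean counting measure of the triples formed by their two side lengths and the shape of their loop. We compute $m$ in two ways.

A loop discovered at time $s$ is inserted in the boundary just to the right of the tip, and it is then swallowed from that end. Suppose that it still has an arc on $\partial D_1$, and let $\eta'(s')$ be its last point visited by time $1$. The corners of its pocket are then $\eta'(s')$ and its root $\eta'(s)$. The left side is the part of the loop that has not been swallowed. The right side is the right boundary of $\eta'[s,s']$, a curve in $\overline{D_s}$. (It meets the loop in a set of zero length, because the closing curve misses any given point.) Thus the existence of the pocket and its side lengths are determined by $s$, the length of the loop, and $S_s$ with its exploration. By Proposition~\ref{stat} and Lemma~\ref{levy}, the shape of the loop is independent of these data and has law $\mu_+$. So $m$ is the product of a measure on side lengths with $\mu_+$.

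On the other hand, let $\lambda$ be the length of the part of the right boundary of $U_1$ drawn during $(0,1]$. The pockets that we count are the beads of $\CV_1$ that lie along the first $\lambda$ units of its right boundary. The variable $\lambda$ is independent of $\CV_1$. By Theorem~\ref{B}, it is a stable process minus its infimum at time $1$, so it is integrable and unbounded. By the Mecke formula for Poisson processes and Theorem~\ref{C}, $m$ is the $M'$-law of $(\ell_1,\ell_2,O(B))$, weighted by a positive finite function of $\ell_2$. Comparing the two descriptions completes Step 1.

\smallskip\noindent
\emph{Step 2: a bead that fills most of a disk.}
Cut a wedge of weight $\kappa-2$ into wedges of weights $3\kappa/2-4$ and $2-\kappa/2$, as in Theorem~\ref{A}. Take the first bead of the uncut wedge whose side lengths satisfy $l+r\in[1,2]$ and $r<\eps(l+r)$. Inside it, let $B_\eps$ be the bead of the left wedge with the longest left side. The pinch points of the uncut wedge are the common pinch points of its two parts. So the choice of $B_\eps$ depends only on the side lengths of the beads of these two independent wedges. By Step 1,
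\begin{equation}\label{exact}
O(B_\eps)\text{ has law }\mu_+\text{ for every }\eps\in(0,1).
\end{equation}

By \eqref{disint}, the chosen bead of the uncut wedge is, after rescaling, a sample of $P_1$ with a second point at an independent distance less than $\eps$ from the root. We may therefore realize it for all $\eps$ as $(\h,h,0,x_\eps)$, with one field $h$ and with $x_\eps\downarrow0$. Draw the cutting curve from $0$ to $1$, and then the closing curve in its unbounded complementary component. Neither curve hits $\infty$, so together they generate a bounded hull $K$, independent of $h$. By conformal invariance, we may use their dilations by $x_\eps$ for each $\eps$. With probability tending to $1$, $O(B_\eps)$ is then the shape of $(\h\setminus x_\eps K,h)$, rooted at a point of $x_\eps K$.

These surfaces converge to $(\h,h,0)$. To be precise, sample a point from the quantum area of $h$; it lies outside $x_\eps K$ for small $\eps$. Map each surface to the unit disk, sending this point to $0$ and the root to $1$. The conformal maps converge locally uniformly, so the fields converge as distributions modulo additive constants. Together with \eqref{exact}, this gives $\mu_+=P_1$.
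\end{proof}

\section{CLE explorations of quantum disks}

\subsection{Closing a half-plane into a disk}
We work in $\strip$, with a field $h$ and an independent unparameterized exploration $\eta$ from $-\infty$ to $+\infty$. We keep the notation $\p$ and $M$ for the laws of the pair. A \emph{stopping line} is a function $T(h,\eta)\in\R\cup\{\infty\}$ that commutes with translations, and such that $\{T<s\}$ is determined by $\eta$ and the field on $\{\re z<s\}$. Let $\CF_T$ be the information in $\eta$ and in the field up to $T+$.

Let $\strip_+=(0,\infty)\times(0,\pi)$. An \emph{end} is a conformal map $\psi$ from $(-1,\infty)\times(0,\pi)$ into $\strip$ that fixes $+\infty$ and sends each horizontal side into the corresponding side of $\strip$. By reflection, $\psi(z)=z+c+O(e^{-\re z})$ for some real $c$. Let $\omega$ be the image under $\psi$ of the uniform probability measure on $[0,i\pi]$. Let $v=\re\psi^{-1}$ on $\psi(\strip_+)$, and $v=0$ elsewhere. To \emph{close the end} $\psi$ means to
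\[ \text{weight the law by }e^{-b(h,\omega)},\text{ and then replace }h\text{ by }h-2bv. \]
If $g$ is bounded and harmonic on $\psi(\strip_+)$, continuous up to the boundary, and has Neumann conditions on $\partial\strip$, then $g\circ\psi$ has constant vertical averages. Hence
\begin{equation}\label{mean}
\textstyle\int g\,d\omega=g(+\infty).
\end{equation}
In particular $\log|\psi'|$ has mean zero on $[0,i\pi]$, so $(h,\omega)$ is the mean of $h\circ\psi+Q\log|\psi'|$ on this segment. Closing an end is therefore an operation on quantum surfaces: it does not depend on the strip coordinates in which $\psi$ is viewed.

\begin{lemma}\label{closing}
Let $T$ be a stopping line that is finite under $\p$. Let $\psi$ be an $\CF_T$-measurable end such that $\psi(\strip_+)$ lies at positive distance to the right of $T$. Then closing $\psi$ turns $\p$ into the restriction of $M$ to $\{T<\infty\}$.
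\end{lemma}

\begin{proof}
We first claim that this restriction of $M$ is obtained from $\p$ if we
\begin{equation}\label{straight}
\text{weight by }e^{-bX_T},\text{ and then subtract }2b(\re z-T)^+.
\end{equation}
Indeed, restrict to the event that $X$ has reached $x$ by $T$. By Girsanov's theorem, the weight $e^{-b(X_T-x)}$ changes the drift from $b$ to $-b$ between this hitting time and $T$, on the event $T<\infty$. The subtraction does the same after $T$. The remaining factor $e^{-bx}$ is the mass in the definition of $M$. Letting $x\to-\infty$ proves the claim.

It now suffices to show that, given $\CF_T$, closing $\psi$ has the same effect as \eqref{straight}. Translate so that $T=0$. By the Markov property of the field, on $\strip_+$ we have
\[ h=h^0+g+b\re z. \]
Here $g$ is an $\CF_T$-measurable harmonic function to which \eqref{mean} applies, with $g(+\infty)=X_0$. The field $h^0$ is an independent GFF, zero on $[0,i\pi]$ and free on the horizontal sides. Its Green's function satisfies $G(z,+\infty)=2\re z$.

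By \eqref{mean}, $G\omega(z):=\int G(z,\cdot)\,d\omega$ equals $2\re z$ outside $\psi(\strip_+)$. Inside, it is the bounded harmonic extension of these values with Neumann conditions. Therefore
\[ G\omega=2(\re z-v),\qquad \textstyle\int\re z\,d\omega=\int(\re z-v)\,d\omega=c. \]
So $(h,\omega)$ is Gaussian, with mean $X_0+bc$ and variance $\int G\omega\,d\omega=2c$. The weight $e^{-b(h,\omega)}$ thus has conditional mean $e^{-bX_0-b^2c+b^2c}=e^{-bX_0}$. By the Cameron--Martin theorem, it shifts $h$ by $-bG\omega=-2b\re z+2bv$. After we subtract $2bv$, the total shift is $-2b\re z$. This is \eqref{straight}.
\end{proof}

\subsection{The chordal exploration}
Write $E_z$ for the expectation when a disk of law $P_z$, $z=(l,r)$, is explored from its root to its target. Let $\zeta$ be the duration of the branch under consideration. As before, $\E$ refers to the half-plane.

\begin{proposition}\label{chordal}
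Let $\tau>0$ be a stopping time of the record that is finite under $\p$. For almost every $z=(l,r)$, for all nonnegative functions $\Phi$ of the record up to $\tau$ and $\Psi$ of a two-pointed surface,
\begin{equation}\label{RN}
E_z\big[\Phi\,\Psi(S_\tau);\,\tau<\zeta\big]
=\E\Big[\Phi\,\frac{p(z+\xi_\tau)}{p(z)}\,E_{z+\xi_\tau}[\Psi];\ \inf_{[0,\tau]}L>-l,\ \inf_{[0,\tau]}R>-r\Big].
\end{equation}
\end{proposition}

\begin{proof}
Let $T=\sup\re(\strip\setminus D_\tau)$ if $\tau<\zeta$, and $T=\infty$ otherwise. This is a stopping line, since the record is locally determined by the field.

Under $\p$, let $f\colon\strip\to D_\tau$ be a conformal map that sends $-\infty$ to the tip and fixes $+\infty$. Normalize it so that $\strip_+$ is the largest half-strip whose horizontal sides are mapped into $\partial\strip$. Then $\psi(w)=f(w+2)$ is an $\CF_T$-measurable end. We check that it lies to the right of $T$. Write $f(w)=w+c_0+o(1)$ at $+\infty$. By reflection, $\phi(w)=\exp(f(\log w)-c_0)$ is univalent and nonzero on $\{|w|>1\}$, with $\phi(w)\sim w$. Apply Koebe's theorems to $1/\phi(1/w)$. The image of $\phi$ contains $\{|w|>4\}$, and $|\phi(w)|\ge(|w|-1)^2/|w|>5$ for $|w|\ge e^2$. Thus $T\le c_0+\log4$, while $\re\psi>c_0+\log5$ on $\strip_+$.

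Now close $\psi$. The field does not change near the explored set, so $D_\tau$ and the record do not change. We apply Lemma~\ref{closing} twice.
\begin{itemize}
\item For the whole surface, the result is $M$ restricted to $\{\tau<\zeta\}$.
\item Given the record, $S_\tau$ is a half-plane, by Proposition~\ref{stat}. The new parts of its boundary have the known lengths $\lambda_l=L_\tau-\inf_{[0,\tau]}L$ and $\lambda_r=R_\tau-\inf_{[0,\tau]}R$. In its own strip coordinates, $\psi$ is the translation by $T'+2$, where $T'$ is the first abscissa by which its two sides have accumulated lengths $\lambda_l$ and $\lambda_r$. This is a stopping line. So the law of $S_\tau$ becomes $M$, restricted to side lengths $l'>\lambda_l$ and $r'>\lambda_r$.
\end{itemize}
The side lengths of the whole surface are $z=(l',r')-\xi_\tau$. By \eqref{disint}, for every $\varphi\ge0$,
\[ \int\varphi(z)\,p(z)\,E_z[\Phi\,\Psi(S_\tau);\,\tau<\zeta]\,dz
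=\E\Big[\Phi\int_{\lambda_l}^\infty\!\!\int_{\lambda_r}^\infty\varphi\big((l',r')-\xi_\tau\big)\,p(l',r')\,E_{l',r'}[\Psi]\,dr'\,dl'\Big]. \]
The substitution $(l',r')=z+\xi_\tau$ gives \eqref{RN}.
\end{proof}

\subsection{The cut-out surfaces and the jump intensities}

\begin{lemma}\label{cut}
We have $\mu_l=\mu_r=P_1$.
\end{lemma}

\begin{proof}
Take a disk of boundary length $l+m+r$. Let $x$ be the point at distance $l$ to the left of the root, and $x'$ the point at distance $r$ to its right. Explore until $x$ and $x'$ are separated, and consider the resulting domain adjacent to $x'$. By Fubini's theorem, we can choose $(l,m,r)$ so that both of the following uses of \eqref{RN} are valid.

For the branch aimed at $x$, this domain is the piece removed when $R$ first goes below $-r$. The density in \eqref{RN} depends only on $\xi$, so its shape has law $\mu_r$. For the branch aimed at $x'$, it is the unexplored surface when $L$ first goes below $-l$. So its shape has law $P_1$. Exchanging the roles of $x$ and $x'$ gives $\mu_l=P_1$.
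\end{proof}

\begin{lemma}\label{intens}
We have $a_l=a_r$ and $a_+=-(a_l+a_r)\cos(\pi\alpha)$.
\end{lemma}

\begin{proof}
Let $\CA$ be the generator of $\xi$. This process is centered and has no Gaussian part. So for $l+r=1$,
\[ \CA p(l,r)=a_lI(l)+a_rI(r)+a_+J, \]
where
\begin{align*}
I(x)&=\int_0^\infty\big((1-u)^{-\alpha-1}\one_{u<x}-1-(\alpha+1)u\big)\,u^{-\alpha-1}du,\\
J&=\int_0^\infty\big((1+u)^{-\alpha-1}-1+(\alpha+1)u\big)\,u^{-\alpha-1}du>0.
\end{align*}
By homogeneity, $\CA p$ is continuous in the open quadrant. We claim that it vanishes there.

Let $\tau_n$ be the first time that $|\xi|>1/n$, and suppose that $1/n<\min(l,r)/2$. Under $P_z$, the trunk hits the left boundary arbitrarily close to the target, so $\tau_n<\zeta$ almost surely. Hence \eqref{RN} with $\Phi=\Psi=1$ gives $\E[p(z+\xi_{\tau_n})]=p(z)$ for almost every $z$. A jump moves only one coordinate, so $p$ is bounded on the set that $z+\xi$ can reach by time $\tau_n$. Dynkin's formula then gives $\E\int_0^{\tau_n}\CA p(z+\xi_s)\,ds=0$. Dividing by $\E[\tau_n]$ and letting $n\to\infty$ proves the claim. Thus
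\begin{equation}\label{tutte}
a_lI(l)+a_rI(1-l)+a_+J=0\qquad\text{for all }l\in(0,1).
\end{equation}

Since $I'(x)=(x(1-x))^{-\alpha-1}$, differentiating \eqref{tutte} gives $a_l=a_r$. Next, for $0<s<1/2$,
\[ \int_0^{1/2}(u(1-u))^{s-1}du=\frac{\Gamma(s)^2}{2\Gamma(2s)},\qquad
\int_0^\infty(u(1+u))^{s-1}du=\frac{\Gamma(s)\Gamma(1-2s)}{\Gamma(1-s)}. \]
By the reflection formula, the ratio of these two integrals is $\sin(2\pi s)/(2\sin(\pi s))=\cos(\pi s)$. Subtracting the first two Taylor terms at $u=0$ continues them analytically to $s=-\alpha$, where they take the values $I(1/2)$ and $J$. So $I(1/2)=J\cos(\pi\alpha)$, and \eqref{tutte} at $l=1/2$ concludes.
\end{proof}

Lemmas~\ref{levy}, \ref{loops}, \ref{cut} and~\ref{intens} prove Theorem~\ref{thm3}.

\subsection{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{S.end}
Under $\p$, $Z=y+L+R$ is the stable process of the introduction. We first check the description of $Y$ given there. By It\^o's formula, the drift of $N$ is
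\[ N_t\,Z_t^{-\alpha}\big(a_-I(1/2)+a_+J\big), \]
which vanishes by \eqref{tutte}. So $N$, stopped when $Z$ first goes below a level $\delta\in(0,y)$, is a bounded martingale. Hence $Y$ is not killed before it reaches $0$. By Girsanov's theorem, its jump rates are those of $Z$ multiplied by $N_t/N_{t-}$, which gives \eqref{rates}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
The increments of $\xi$ along a segment of the tree do not depend on the target used to trace it. Apply Proposition~\ref{chordal} and Lemma~\ref{cut} to countably many uniformly chosen targets, and then again in the domains that are cut off. This shows that on every compact segment of the tree, $\xi$ is c\`adl\`ag and the label is bounded away from $0$. It also shows that no split produces two equal lengths. So the locally largest branch is well defined.

Fix $t>0$ and $n\ge3$, and let $t_k=kt/n$. By Fubini's theorem, there is $\theta_n$ within $1/n$ of $1/2$ such that \eqref{RN} holds for $\tau=t/n$ and $z=(\theta_ny,(1-\theta_n)y)$, for almost every $y$. Consider the branch which, at each time $t_k$, is aimed anew at the point that divides the current boundary in the proportions $\theta_n$ and $1-\theta_n$. Let $A_n$ be the set of paths $\xi$ such that, with $Z=y+L+R$,
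\[ \inf_{[t_k,t_{k+1}]}(L-L_{t_k})>-\theta_nZ_{t_k}
\quad\text{and}\quad
\inf_{[t_k,t_{k+1}]}(R-R_{t_k})>-(1-\theta_n)Z_{t_k}\qquad\text{for all }k<n. \]
Stable laws have densities, so for almost every $y$ we may apply \eqref{RN} at each step. The factors $(Z_{t_k}/Z_{t_{k+1}})^{\alpha+1}$ telescope. So, on survival until $t$, the record of this branch has density $(y/Z_t)^{\alpha+1}\one_{A_n}$ with respect to that of the half-plane.

This branch survives until $t$ without entering a shorter domain exactly when the locally largest branch survives until $t$ and satisfies $A_n$. The two branches then agree. Therefore, for the locally largest branch and any bounded function $\Phi\ge0$ of its record up to time $t$,
\begin{equation}\label{last}
E_y[\Phi;\,t<\zeta,\,A_n]=\E[\Phi\,N_t;\,A_n].
\end{equation}
Every c\`adl\`ag path with $N_t>0$ belongs to $A_n$ for all large $n$. Indeed, there is $\delta>0$ such that each negative jump of $L$ or $R$, at a time $s\le t$, has size at most $Z_{s-}/2-\delta$. Apart from at most one jump, the oscillation of $\xi$ on each time step tends to $0$, uniformly over the steps. Fatou's lemma now gives $\E[N_t]\le1$, and dominated convergence removes $A_n$ from both sides of \eqref{last}.

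We have proved the resulting identity for almost every $y$ and all rational $t$. It extends to all $t$ by right-continuity, and to all $y$ by scaling. By \eqref{defY}, the label has the law of $Y$. Since $N_t$ depends only on $\xi$, the shapes of the pieces have the same conditional law as in the half-plane. They are thus independent with law $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Theorem~\ref{thm2}, given the label of the locally largest branch, the domains that it leaves aside are independent quantum disks, rooted where the tree enters them. By the conformal Markov property, they are explored independently. Applying Theorem~\ref{thm2} in each of them, and iterating, reproduces the definition of $\CT$. At each generation, the shapes of the loops are independent with law $P_1$, and they are independent of all the labels.

On a compact segment of the tree, the label is c\`adl\`ag and bounded away from $0$, so it can lose more than half of its value at only finitely many jumps. Hence every point of the tree, and every loop, is reached after finitely many generations.
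\end{proof}

\end{document}
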